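\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{problem}[thm]{Problem}

\def\zz{\mathbb Z}
\def\rr{\mathbb R}
\def\cc{\mathbb C}
\def\DD{\mathbb D}
\def\ve{\varepsilon}
\DeclareMathOperator{\Tw}{Tw}
\DeclareMathOperator{\conv}{conv}
\DeclareMathOperator{\area}{area}

\title{Four convex tiles may have arbitrarily many faces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
It is an old open problem whether a convex polytope which tiles $\rr^3$
has a bounded number of faces. We show that there is no bound once four
convex shapes are allowed, even for periodic tilings. We also show that
every convex polytope with $m$ orbits of faces occurs in a periodic tiling
with at most $m+C$ convex shapes, where $C$ is an absolute constant.
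\end{abstract}

\maketitle

\section{Introduction}\label{s:intro}

Convexity is a severe restriction on a tile. It leaves no room for bumps and
dents, and every new face must be covered by a new neighbor, whose own faces
must be covered in turn. It is natural to expect that a few convex shapes can
fill the space only if all of them are simple.

In this paper we show that this expectation is wrong in dimension three.
The construction is explicit, and is based on a \emph{screw motion} with a very
small angle. The same motion lets us fit every regular prism into a periodic
tiling with a bounded number of shapes. Some extensions, and the cases which
remain open, are discussed in the last section.

\smallskip

A \emph{tiling} of a region is a locally finite family of convex polytopes with
disjoint interiors whose union is this region. We do not require it to be
face-to-face. The \emph{prototiles} are the congruence classes of tiles.
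A tiling of $\rr^3$ is \emph{periodic} if it is invariant under three linearly
independent translations.

\begin{problem}\label{p:main}
Fix $k\ge 1$. Is there an upper bound on the number of faces of a tile in a
periodic tiling of $\rr^3$ with at most $k$ prototiles?
\end{problem}

For $k=1$, with or without periodicity, this is a classical open question,
see~\cite{GS} and~\cite[$\S$3]{Sch}. As far as we know, the answer was not known
for any~$k$. Our main result is that it is negative for all $k\ge 4$.

\begin{thm}\label{t:main}
For every $n$, there is a periodic tiling of $\rr^3$ with four convex
prototiles, one of which has more than $n$ faces.
\end{thm}

Two of the four prototiles are a box and a right triangular prism. At the cost
of a larger constant, the complicated tile can be prescribed.

\begin{thm}\label{t:sym}
There is an absolute constant $C$ with the following property. Let
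$Q\subset\rr^3$ be a convex polytope whose faces form $m$ orbits under its
symmetry group. Then $Q$ is a tile in a periodic tiling of $\rr^3$ with at most
$m+C$ convex prototiles.
\end{thm}

For example, a fixed number of prototiles suffices for every regular prism,
antiprism, pyramid and bipyramid. We do not resolve Problem~\ref{p:main} for
$k\le 3$, see~$\S$\ref{ss:open}.

\section{Brief background and the construction idea}\label{s:back}

Which convex polytopes tile the space is a question that grew out of Hilbert's
18th Problem~\cite{GS}. If a crystallographic group acts transitively on the
tiles of a face-to-face tiling, then the tile has at most $390$ faces by a theorem
of Delone~\cite{Del}. This was improved to $378$ by Tarasov~\cite{Tar}, and to
$92$ for Voronoi cells by Sabariego and Santos~\cite{SS}. The largest known
number of faces of a convex space-filler is $38$, due to Engel~\cite{Eng}.

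Without a transitive group, the general tools are averaging arguments over large
balls. In the plane, such an argument rules out a single convex tile with seven
or more sides~\cite{Niv}. In space, it shows that a tile has zero Dehn invariant.
Garber and Pak~\cite{GP} discuss both arguments, and use the latter to construct
concrete lattice polytopes with arbitrarily many vertices which do not multitile.
Theorem~\ref{t:main} shows that any argument which bounds the number of faces of
a space-filler must break down for four tiles.

Some condition such as periodicity is needed in Problem~\ref{p:main}. Indeed,
the complement of one regular $N$-gon in the plane is tiled by congruent isosceles
triangles. The closest earlier work is by Erickson and Kim~\cite{EK}, who observed
that the Voronoi cells of evenly spaced points on a helix are congruent and have
many faces. Their cells are unbounded, and after truncation they fill only a round
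column. We borrow the screw motion from there. The difficulty in both examples is
the same: a round object leaves a round hole, and the hole has to be closed up
without using many new shapes.

\smallskip

Here is how we do this. In a horizontal plane, the gap next to a convex arc with
many sides can be filled with many different polygons. These polygons can be the
sections, at different heights, of \emph{one} slanted polytope, which we call the
\emph{blade}. In the orbit of the blade under a screw motion, all these sections
appear side by side in the same plane. We arrange that the blades and one more
tile fill a \emph{tower} of layers with a simple outline, each layer slightly
turned relative to the previous one. (Turned layers also appear, for a different
purpose, in the Schmitt--Conway--Danzer tiling~\cite{Dan}.) We then undo the turn
separately in each layer, with triangles and rectangles arranged as in the
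dissection proofs of the Pythagorean theorem. What we obtain is a straight
rectangular column, and such columns tile the space.

\section{Towers and wedges}\label{s:tools}

Identify $\rr^3$ with $\cc\times\rr$, and call the last coordinate \emph{vertical}.
For an integer $N\ge 7$, let
$$
\theta:=\frac{2\pi}{N}\,,\qquad h:=2\sin\frac\theta2\,,\qquad
I:=\Bigl[-\frac h2\,,\,\frac h2\Bigr].
$$
We use the screw motion $g$ and the half-turn $\sigma$ given by
$$
g(w,z):=(e^{i\theta}w,\,z+h),\qquad \sigma(w,z):=(\overline w,\,-z).
$$
Note that $g^N$ is a vertical translation. The \emph{tower} over a region
$X\subset\cc$ is
$$
\Tw(X)\,:=\,\bigcup_{j\in\zz}\,g^j(X\times I).
$$

\subsection{Untwisting a tower}
The next lemma reduces both theorems to tiling one tower.

\begin{lemma}\label{l:untwist}
Let $\Delta$ be a right triangle with an angle $\theta/2$, and let $S\subset\cc$
be a rectangle centered at~$0$ whose sides are twice the legs of~$\Delta$.
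Then every $g$-invariant tiling of $\Tw(S)$ extends to a periodic tiling of
$\rr^3$, made of translates of the given tiling, copies of the prism
$(3^{-N}\Delta)\times I$, and copies of one box.
\end{lemma}

\begin{proof}
We may assume that $\Delta$ has legs $c:=\cos\frac\theta2$ and
$s:=\sin\frac\theta2$. Let $\Gamma$ be the rectangle with sides $A:=2c-s$ and
$B:=c-2s$. Both are positive since $N\ge 7$.

For $u>v'$ and $u'>v$, a rectangle $(u-v')\times(u'-v)$ can be surrounded by a
\emph{pinwheel} of two rectangles $u\times v$ and two rectangles $v'\times u'$,
to form a concentric rectangle $(u+v')\times(u'+v)$.

For $a>0$ and $b\ge 0$, say that a rectangle centered at $0$ has \emph{type}
$(a,b)$ if its size is $(ac+bs)\times(bc+as)$. Thus $S$ has type $(2,0)$.
Given a rectangle $X$ of type $(a,b)$, let
$$
p:=\frac{2a+b}3\,,\qquad q:=\frac{a+2b}3\,,\qquad a':=2p+q,\qquad b':=p+2q.
$$
Then $X$ has size $(pA-qB)\times(qA-pB)$. A pinwheel of two copies of $p\Gamma$
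and two copies of $q\Gamma$ enlarges it to size
$$
(pA+qB)\times(qA+pB)\,=\,(a'c-b's)\times(b'c-a's).
$$
A second pinwheel, of rectangles $a'c\times a's$ and $b's\times b'c$, gives a
rectangle $X'$ of type $(a',b')$.

Cut each rectangle of the second pinwheel along a diagonal, so that the four
diagonals form a rectangle $a'\times b'$ inscribed in~$X'$. This produces eight
triangles congruent to $a'\Delta$ or $b'\Delta$. The inscribed rectangle is turned
by $\theta/2$ relative to~$X'$, and we choose the handedness of the pinwheel so that
the turn is counterclockwise. If we reflect the four outer triangles in a symmetry
axis of the inscribed rectangle, then $X'$ is replaced by $e^{i\theta}X'$.
So we can enlarge $X$ either to $X'$ or to $e^{i\theta}X'$, as we wish.

For $0\le j<N$, start with $e^{ij\theta}S$ and make $N$ such steps, turning in
exactly $N-j$ of them. The resulting rectangle $S^*$ does not depend on~$j$.
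All scale factors that occur are positive integer multiples of $3^{-N}$, so all
the pieces can be tiled by copies of $3^{-N}\Delta$ and $3^{-N}\Gamma$. Use this
planar tiling in the $j$-th layer, and repeat with period~$N$. This extends the
given tiling to a vertically periodic tiling of $S^*\times\rr$. Lattice translates
of this column tile the space.
\end{proof}

\subsection{Wedges}
For $t\in\rr$, define real affine functions $x_t,y_t,Z_t$ of $w$, and $L_t$ of
$(w,z)$, by
$$
x_t+iy_t:=e^{-it\theta}w,\qquad Z_t:=y_t+th,\qquad L_t:=Z_t-z.
$$
We have $L_t\circ g=L_{t-1}$ and $L_t\circ\sigma=-L_{-t}$. From
$e^{i\theta/2}-e^{-i\theta/2}=ih$ and $2-2\cos\theta=h^2$, we get
\begin{align}
Z_{t-1/2}-Z_{t+1/2}\,&=\,h\,(x_t-1), \label{eq:first}\\
L_{t+1}+L_{t-1}\,&=\,2\cos\theta\cdot L_t\,+\,h^2\,(th-z). \label{eq:second}
\end{align}
For $j\in\zz$, define the \emph{wedge}
$$
V_j\,:=\,\bigl\{L_{j-1/2}\ge 0\ge L_{j+1/2}\bigr\}.
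$$
Then $V_j=g^jV_0$ and $\sigma V_j=V_{-j}$. By~\eqref{eq:first}, the vertical line
over $w$ meets $V_j$ if and only if $x_j\ge 1$, and then it does so in the segment
\begin{equation}\label{eq:fiber}
Z_{j+1/2}\,\le\, z\,\le\, Z_{j-1/2}\,.
\end{equation}
The key property of wedges is that their complement in a layer splits into two
congruent convex parts.

\begin{lemma}\label{l:wedge}
Let $m\ge 1$ be an integer with $2m\theta<\pi$, and let
$$
H\,:=\,\bigl\{(w,z)\in\cc\times I \ : \ L_{-1/2}+L_{1/2}\ge 0,\ \ \
L_{1/2},\,L_{3/2},\,\ldots,\,L_{m+1/2}\ge 0\bigr\}.
$$
Then every generic point of $\cc\times I$ lies in exactly one of the convex sets
$H$, $\sigma H$, $V_{-m},\ldots,V_m$.
\end{lemma}

\begin{proof}
Since $2m\theta<\pi$, for each $w$ the integers $j\in[-m,m]$ with $x_j\ge 1$ are
consecutive. The segments~\eqref{eq:fiber} for these $j$ follow one another, so a
generic point lies in at most one of the wedges.

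By the symmetry $\sigma$, it suffices to consider a generic point with
$L_{-1/2}+L_{1/2}>0$. It does not lie in $\sigma H$. If it does not lie in $H$,
take the least $j\in\{0,\ldots,m\}$ with $L_{j+1/2}<0$. Then $L_{j-1/2}>0$, also
when $j=0$, so the point lies in~$V_j$.

Now let the point lie in $H$. Clearly it is not in $V_0,\ldots,V_m$. Suppose it
lies in $V_j$ with $-m\le j\le -1$, so that $L_{j-1/2}>0>L_{j+1/2}$.
For $t\in\zz+\frac12$, let
$$
s_t:=\sin\bigl((t-j+\tfrac12)\theta\bigr),\qquad W_t:=L_{t+1}\,s_t-L_t\,s_{t+1}.
$$
Then $s_{j-1/2}=0$, and $s_t>0$ for $j+\frac12\le t\le\frac12$. In particular,
$W_{j-1/2}<0$. For $j+\frac12\le t\le-\frac12$ we have $th\le z$,
and~\eqref{eq:second} gives
$$
W_t-W_{t-1}\,=\,s_t\,h^2\,(th-z)\,\le\, 0.
$$
So $W_t<0$ for these~$t$. Thus $L_t/s_t$ decreases as $t$ goes from $j+\frac12$
to~$\frac12$. Its first value is negative, so $L_{1/2}<0$, a contradiction.
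\end{proof}

\section{Construction of the four tiles}\label{s:four}

Fix $n\ge 1$, let $m:=n+1$, and let $N$ be large. In this section, the constants
in $O(\cdot)$ depend only on~$n$. Put
$$
r\,:=\,\frac1{\cos\bigl((n+\frac12)\theta\bigr)}\,=\,1+O(\theta^2),
$$
and consider the following three convex polygons:
$$\aligned
R\,&:=\,\conv\bigl\{re^{ij\theta} \ : \ j\in\zz\bigr\},\\
S\,&:=\,\bigl\{w \ : \ |x_0|\le r,\ \ |y_0|\le r\cot\tfrac\theta2\bigr\},\\
E\,&:=\,\bigl\{w\in S \ : \ x_{1/2}\le r\cos\tfrac\theta2,\ \ x_{-1/2}\le r\cos\tfrac\theta2\bigr\}.
\endaligned
$$
Here $R$ is a regular $N$-gon inside the rectangle~$S$. The pentagon $E$ is
obtained by cutting two corners off~$S$, along the lines of the two sides of $R$
at the vertex~$r$. Each corner is a right triangle $\Delta$ with legs $r$ and
$r\cot\frac\theta2$, so $\Delta$ and $S$ are as in Lemma~\ref{l:untwist}.
Note that $R\subset E$, and that $R$ and $E$ coincide in the sector
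$|\arg w|\le\theta$.

With $H$ as in Lemma~\ref{l:wedge}, define the \emph{blade} and the \emph{plate}:
$$
K\,:=\,V_0\cap(R\times\rr),\qquad P\,:=\,H\cap(E\times I).
$$

\begin{prop}\label{p:tower}
For $N$ large enough, the polytope $K$ has $2n+4$ faces, and the polytopes
$g^jK$, $g^jP$, $g^j\sigma P$, where $j\in\zz$, tile $\Tw(E)$.
\end{prop}

\begin{proof}
The blade projects onto $R\cap\{x_0\ge 1\}$. The vertices of $R$ with $x_0>1$ are
$re^{ij\theta}$ for $|j|\le n$. So $K$ has $2n+2$ vertical faces, in addition to
the two faces which come from the wedge.

We need one estimate. If $|w|=1+O(\theta^2)$, $\arg w=O(\theta)$ and $t=O(1)$, then
\begin{equation}\label{eq:est}
Z_t\,=\,|w|\sin(\arg w-t\theta)+th\,=\,\arg w+O(\theta^3).
\end{equation}
On $K$ we have $1\le|w|\le r$ and $|\arg w|\le m\theta$. By~\eqref{eq:fiber}
and~\eqref{eq:est}, this gives $|z|\le m\theta+O(\theta^3)$. Hence $g^jK$ can meet
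the layer $\cc\times I$ only if $|j|\le m$. We claim that
\begin{equation}\label{eq:claim}
g^jK\cap(\cc\times I)\,=\,V_j\cap(E\times I)\qquad\text{for all }\ |j|\le m.
\end{equation}
Since $g^jK=V_j\cap(R\times\rr)$ and $R\subset E$, the left side is contained in
the right side. Conversely, let $(w,z)\in V_j\cap(E\times I)$. For $t=j\pm\frac12$
we have
$$
L_t\,=\,y_0\cos t\theta-x_0\sin t\theta+th-z\,=\,y_0\cos t\theta+O(\theta).
$$
So the two inequalities which define $V_j$ give $y_0=O(\theta)$. From
$x_0\cos j\theta+y_0\sin j\theta=x_j\ge 1$ and $x_0\le r$ we then get
$x_0=1+O(\theta^2)$. Thus~\eqref{eq:est} applies, and $\arg w=z+O(\theta^3)$
by~\eqref{eq:fiber}. Since $|z|\le\theta/2$, we conclude that $|\arg w|\le\theta$.
Therefore $w\in R$, which proves~\eqref{eq:claim}.

By Lemma~\ref{l:wedge} and~\eqref{eq:claim}, the prism $E\times I$ is tiled by $P$,
$\sigma P$, and the parts of the blades $g^jK$ which lie in $\cc\times I$.
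Applying the powers of $g$, we obtain the same statement in every layer.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{t:main}]
The rectangle $S$ consists of $E$ and two copies of~$\Delta$. Tile the prisms over
these two triangles by copies of $(3^{-N}\Delta)\times I$, and take their
$g$-orbits. Together with Proposition~\ref{p:tower}, this gives a $g$-invariant
tiling of $\Tw(S)$. Lemma~\ref{l:untwist} extends it to a periodic tiling
of~$\rr^3$. The prototiles are the blade $K$ with $2n+4$ faces, the plate~$P$,
the prism $(3^{-N}\Delta)\times I$, and a box.
\end{proof}

\section{Regular prisms}\label{s:prism}

In this section, the constants in $O(\cdot)$ are absolute. Let
$$
D\,:=\,\{w \ : \ x_j\le 1\ \text{ for all }\ j\in\zz\}
$$
be a regular $N$-gon circumscribed about the unit circle.

\begin{prop}\label{p:prism}
For all large $N$, the prism $D\times I$ is a tile in a periodic tiling of $\rr^3$
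with $O(1)$ convex prototiles.
\end{prop}

The proof has two parts. First, we use blades to tile the tower over an
\emph{island} whose concave arc has a larger angle than its convex arc. Second,
we show that concave and convex arcs of the same total angle can be canceled
against each other, with a bounded number of orbits of tetrahedra.

\subsection{Islands}
Let $m:=\lfloor N/6\rfloor$, and let $Y$ be the closure of the set
$$
\bigl\{w\in\sqrt2\,D \ : \ x_{-m-1}<1,\ \ x_{m+1}<1,\ \text{ and }\ x_j>1
\text{ for some integer }|j|\le m\bigr\}.
$$
The polygon $Y$ is bounded by an arc of $\partial D$, an arc of
$\partial(\sqrt2\,D)$, and two segments. As $N\to\infty$, it converges to the
region $Y_\infty$ bounded by the \emph{inner arc}
$\{|w|=1,\ |\arg w|\le\frac\pi3\}$, the \emph{outer arc}
$\{|w|=\sqrt2,\ |\arg w|\le\frac\pi{12}\}$, and two unit segments tangent to the
inner arc. The ends of the arcs of $Y$ are within $O(\theta)$ of those of~$Y_\infty$.

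\begin{lemma}\label{l:island}
For large $N$ and every real $\lambda\ne 0$, the tower $\Tw(\lambda Y)$ has a
$g$-invariant tiling with at most two prototiles.
\end{lemma}

\begin{proof}
The map $(w,z)\mapsto(\lambda w,z)$ commutes with $g$ and~$\sigma$, so we may take
$\lambda=1$. Let
$$\aligned
K'\,&:=\,V_0\cap(\sqrt2\,D\times\rr),\\
F\,&:=\,\bigl\{(w,z) \ : \ w\in\sqrt2\,D,\ \ x_0\ge 1\ge x_{-1},\ \
Z_{-1/2}\le z\le(m+\tfrac12)h\bigr\}.
\endaligned
$$
On $\sqrt2\,D\cap\{x_0\ge1\}$ we have $Z_{-1/2}\le 1+O(\theta)$, while
$mh\to\pi/3>1$. So the range of $z$ in the definition of $F$ is never empty.

Take a generic $w\in\sqrt2\,D\setminus D$. The integers $j$ with $x_j>1$ form an
interval $[a,b]$ with $b-a<N/2$, together with its shifts by multiples of~$N$.
On the vertical line over~$w$, the polytope $g^b\sigma F$, the union of the
polytopes $g^jK'$ with $a\le j\le b$, and the polytope $g^aF$ occupy the
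consecutive segments
$$
\bigl[(b-m-\tfrac12)h,\ Z_{b+1/2}\bigr],\qquad
\bigl[Z_{b+1/2},\ Z_{a-1/2}\bigr],\qquad
\bigl[Z_{a-1/2},\ (a+m+\tfrac12)h\bigr].
$$
Thus they fill exactly the layers numbered $b-m,\ldots,a+m$. These are fewer than
$N$ layers, so the shifts of $[a,b]$ cause no overlaps. No other polytopes in the
$g$-orbits of $K'$, $F$, $\sigma F$ meet this line. Layer number $0$ is filled if
and only if some shift of $[a,b]$ lies in $[-m,m]$, that is, if and only if
$w\in Y$. Hence the three orbits tile $\Tw(Y)$.
\end{proof}

\subsection{Canceling the arcs}

\begin{proof}[Proof of Proposition~\ref{p:prism}]
Let $S$ be a rectangle as in Lemma~\ref{l:untwist} which contains the square
$|x_0|,|y_0|\le 7$. Call the five disjoint polygons $D$, $\pm2Y$, $\pm4Y$ the
\emph{obstacles}. The tower over $D$ is tiled by translates of $D\times I$, and the
other four towers are tiled by Lemma~\ref{l:island}. By Lemma~\ref{l:untwist}, it
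suffices to tile the rest of $\Tw(S)$ by $O(1)$ orbits of~$g$.

\smallskip

\noindent\emph{Step 1: a planar region.}
Consider five circular arcs: the right half of the unit circle, and the inner and
outer arcs of $2Y_\infty$ and $4Y_\infty$. Remove the unit disk and these two
islands from the half-square $\{0<x_0<7,\ |y_0|<7\}$. In what remains, attach to
each arc a thin collar, bounded by the arc and by a polygonal path which meets it
at both ends with interior angle $\pi/4$. The complement of the collars is still
connected, so we can join them by four disjoint thin polygonal corridors.
We obtain a closed topological disk~$\Omega$, independent of~$N$. Its boundary has
no cusps, and consists of the five arcs and five polygonal paths. The paths avoid
the unit disk, the islands and the imaginary axis, except at their ends.

Go around $\partial\Omega$ counterclockwise. Then $\arg w$ increases along the two
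inner arcs and decreases along the other three. Its total change along the arcs is
\begin{equation}\label{eq:balance}
2\cdot\frac{2\pi}3\,-\,2\cdot\frac\pi6\,-\,\pi\,=\,0.
\end{equation}

\smallskip

\noindent\emph{Step 2: a surface transversal to the screw motion.}
By~\eqref{eq:balance}, there is a continuous function $\tau:\partial\Omega\to\rr$
such that $\tau$ is constant on each path, and $\tau+\arg w$ is constant on each
arc. It is Lipschitz, and we extend it to a Lipschitz function on~$\cc$.
Let $G_t(w,z):=(e^{it}w,z+t)$ be the flow of the vector field $\xi(w,z):=(iw,1)$,
and let
$$
\widehat w\,:=\,G_{\tau(w)}(w,0).
$$
The map $w\mapsto\widehat w$ takes each path to a horizontal path, and each arc to
a \emph{vertical segment} whose length is the angle of the arc.

Since $\partial\Omega$ is piecewise smooth without cusps, for small $\ve>0$ there
is a triangulated polygon $\Omega'$ inscribed in $\partial\Omega$, with all corners
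of $\Omega$ among its vertices, whose triangles have diameter at most $\ve$ and area
at least a constant times~$\ve^2$. Let $w_1w_2w_3$ be a counterclockwise triangle.
The isometry $G_{-\tau(w_1)}$ preserves $\xi$, and takes $\widehat w_\ell$ to
$$
(w_\ell,0)\,+\,\bigl(\tau(w_\ell)-\tau(w_1)\bigr)\,\xi(w_1,0)\,+\,O(\ve^2).
$$
Therefore, for $\ell=1,2,3$ and $\ve$ small enough,
\begin{equation}\label{eq:pos}
\det\bigl(\widehat w_2-\widehat w_1,\ \widehat w_3-\widehat w_1,\ \xi(\widehat w_\ell)\bigr)
\,=\,2\area(w_1w_2w_3)+O(\ve^3)\,>\,0.
\end{equation}
Fix one such triangulation. It does not depend on~$N$.

\smallskip

\noindent\emph{Step 3: rounding.}
Each of the five arcs is the limit of a polygonal arc on the boundary of an obstacle,
which is a part of a regular $N$-gon centered at~$0$. Consider the infinite vertical
prism over this $N$-gon, and a segment $e$ with heights $[z_1,z_2]$ on its edge at
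angle~$\gamma$. The parallelograms $\conv(g^je\cup g^{j+1}e)$, $j\in\zz$, form a
\emph{ribbon} on the surface of the prism. For bounded $z_1,z_2$, at every height
$z\in I$ the ribbon occupies the angles from $\gamma-z_2$ to $\gamma-z_1$, up to
$O(\theta)$.

For each vertex $w$ of the triangulation, we now move $\widehat w$ by $O(\theta)$ to
a point $w^*$, so that:
\begin{enumerate}
\item[(i)] the vertices on each path, including its ends, remain at a common height;
\item[(ii)] the vertices on each arc lie on one edge of the corresponding prism;
\item[(iii)] at every height $z\in I$, the ribbon of the segment they span lies inside
the polygonal arc, and misses only $O(1)$ of its sides at each end.
\end{enumerate}
To do this, fix a large constant~$M$. Shorten the vertical segments of the two inner
arcs by $3M\theta$, and those of the other three arcs by $2M\theta$. The signed sum
of the lengths is still zero, so we can satisfy~(i). Then choose $\gamma$ for each
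arc so that its two ends are shortened equally, up to one step~$\theta$.
This gives (ii) and~(iii).

\smallskip

\noindent\emph{Step 4: tetrahedra.}
Order the vertices of the triangulation. For each triangle with vertices $a<b<c$,
take the three tetrahedra
$$
[a^*,\,b^*,\,c^*,\,ga^*],\qquad [ga^*,\,b^*,\,c^*,\,gb^*],\qquad
[ga^*,\,gb^*,\,c^*,\,gc^*].
$$
Let $U$ be the union of their $g$-orbits; there are $O(1)$ of these orbits.
(Advancing a surface one vertex at a time is a standard device in meshing,
cf.~\cite{US}.) The tetrahedra are the images of the simplices of the staircase
triangulation of $\Omega'\times\rr$, under the piecewise linear map $\Phi$ with
$\Phi(w,j)=g^jw^*$. We have $gw^*-w^*=\theta\,\xi(\widehat w)+O(\theta^2)$.
So for large~$N$, by~\eqref{eq:pos}, the map $\Phi$ preserves orientation on every
simplex.

The height of $\Phi(w,t)$ increases in $t$ at the rate~$h$. Hence the preimage of the
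horizontal plane at a generic height $z\in I$ is a graph over~$\Omega'$, and $\Phi$
induces a piecewise linear map $\Phi_z:\Omega'\to\cc$ which preserves orientation on
every piece. The number of preimages of a generic point is thus the winding number
of the curve $\Phi_z(\partial\Omega')$ around it.

Over an arc, this curve follows the section of the ribbon. Over an edge $ab$ of a
path, by~(i), it consists of two segments parallel to $g^j[a^*,b^*]$ and
$g^{j+1}[a^*,b^*]$, where $j\theta=-\tau(a)+O(\theta)$. So the curve is within
$O(\theta)$ of $\partial\Omega$, piece by piece, in both position and direction.
For large $N$ it is therefore a simple counterclockwise curve. We conclude that the
tetrahedra have disjoint interiors, and that the section of $U$ is the region
bounded by this curve.

The curve does not enter the interior of an obstacle, and stays in the open right
half of~$S$. Away from the ends of the arcs, this follows from its closeness to
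$\partial\Omega$. Near the ends it follows from~(iii), since the curve leaves the
polygonal arc on the free side, at an angle close to $\pi/4$. The interior of each
obstacle is connected and contains a point of winding number zero, so it lies outside
the curve. Thus $U\subset\Tw(S)$ does not overlap the towers over the obstacles.
The same construction for $-\Omega$ gives a set $U'$, whose sections at heights
$z\in I$ lie in the open left half of~$S$.

\smallskip

\noindent\emph{Step 5: the remainder.}
Remove $U$, $U'$ and the prisms over the obstacles from $S\times I$. By~(iii), all
but $O(1)$ of the lateral faces of these prisms are completely covered by $U$ or~$U'$.
Apart from the ribbons, only $O(1)$ triangles of $\partial U$ and $\partial U'$ meet
this layer. So the boundary of the remainder lies in $O(1)$ planes. These planes cut
the remainder into $O(1)$ convex polytopes, whose $g$-orbits complete the tiling of
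$\Tw(S)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{t:sym}]
Place the centroid of $Q$ at the origin, and let $Q'$ be a convex polytope which
contains $Q$ in its interior. For each face of $Q$, take the part of $Q'$ which lies
in the cone over this face and beyond its plane. These convex pieces, together
with~$Q$, tile~$Q'$. If $Q'$ is invariant under the symmetry group of~$Q$, they
fall into at most $m$ congruence classes.

Every finite subgroup of $O(3)$ preserves a cube, a regular dodecahedron, or a right
prism over a regular polygon. So it suffices to show that each of these polytopes
$Q'$ is a tile in a periodic tiling with $O(1)$ prototiles. We can then subdivide
the copies of $Q'$ periodically as above.

All congruences used in the proof of Proposition~\ref{p:prism} preserve the vertical
direction, so the bound on the number of prototiles survives a vertical stretch.
This settles all right prisms over regular $N$-gons with $N$ large. In the remaining
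cases $Q'$ has $O(1)$ faces. Then we apply the cone construction to $Q'$ inside a
cube, and tile the space with translates of this cube.
\end{proof}

\section{Final remarks and open problems}

\subsection{}\label{ss:open}
Problem~\ref{p:main} remains open for $k=1,2,3$. In particular, we do not settle the
classical question about a single space-filler. Our tilings are also far from
face-to-face, since consecutive layers are turned against each other. Is there
a~$k$ for which the number of faces is unbounded in periodic face-to-face tilings
with $k$ convex prototiles?

\subsection{}
Taking products with a cube extends Theorem~\ref{t:main} to $\rr^d$ for all $d\ge 3$,
with facets in place of faces. For $d\ge 5$, \emph{three} prototiles suffice if
periodicity is weakened to the condition that each prototile has positive density.
Indeed, write the triangular prism and the box in our tiling as $\Delta'\times I$ and
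$\Gamma'\times I$, and multiply the whole tiling by~$\rr^2$. Both $\Delta'$ and
$\Gamma'$ tile the plane. So the cylinders over both of these prototiles are tiled by
copies of the single polytope $\Delta'\times\Gamma'\times I$. The other two
prototiles are $K\times[0,1]^2$ and $P\times[0,1]^2$.

\subsection{}
The parts of the blades which lie in one layer reassemble into one blade. So the proof
of Proposition~\ref{p:tower} shows that a blade and two plates together are scissors
congruent to the prism $E\times I$. Their Dehn invariants therefore satisfy
$\DD(K)+2\,\DD(P)=0$. This is how our tiles pass the test in~\cite[Thm~2.1]{GP}, in
its version for several prototiles. A periodic tiling by just one complicated
prototile and any number of prisms would require the Dehn invariant of this
prototile to vanish.

\subsection{}
The column built in Lemma~\ref{l:untwist} has width exponential in~$N$, so the blades
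occupy a very small part of the space. Can the tiles with many faces occupy a fixed
fraction of the volume? One can also ask whether symmetry is needed in
Theorem~\ref{t:sym}: is there a constant $k$ such that \emph{every} convex polytope in
$\rr^3$ occurs in a periodic tiling with at most $k$ convex prototiles? We expect
that there is not.

\end{document}
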